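\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CM}{\mathrm{CM}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\coker}{\operatorname{coker}}

\title[Indecomposable modules of small rank]
{Indecomposable modules of small rank in Grassmannian cluster categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The class of a module in the Grassmannian cluster category $\CM(B_{k,n})$ is a
vector in the root lattice of a Kac-Moody root system $J_{k,n}$. Baur, Bogdanic,
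Garcia Elsener and Li proved that this vector is a root if the module is
indecomposable of rank 2, or if it is indecomposable of rank 3 and $k=3$. We
deduce both statements from one linear inequality, which holds in every rank and
is proved by an elementary count of lengths. The same inequality settles rank 3
for all $k$. In an independent section, we recover their rank 3 profiles and
their count of 225 rigid indecomposable rank 3 modules in $\CM(B_{3,9})$ without
using the Auslander-Reiten quiver.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The homogeneous coordinate ring $\CC[\Gr(k,n)]$ of the Grassmannian is a cluster
algebra, by work of Fomin and Zelevinsky \cite{FZ} for $k=2$ and of Scott
\cite{Scott} in general. Jensen, King and Su \cite{JKS} categorified it by the
category $\CM(B_{k,n})$ of Cohen-Macaulay modules over an order $B_{k,n}$. They
attached to every module $M$ a vector $\varphi(M)$ in the root lattice of a tree
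$J_{k,n}$, and observed that in the finite types $\varphi(M)$ is a root whenever
$M$ is indecomposable.

The infinite types were taken up by Baur, Bogdanic and Garcia Elsener
\cite{BBG}. Rank 2 modules are studied further in \cite{BBL,BB,LY}, and the real
roots of $J_{k,n}$ in \cite{BLS}. The purpose of this paper is to give a short
proof of the following theorem of Baur, Bogdanic, Garcia Elsener and Li
\cite[Theorem 1]{BBGL}.

\begin{thm}[Theorem \ref{thm:roots}]\label{A}
Let $M\in\CM(B_{k,n})$ be indecomposable. Then $\varphi(M)$ is a root of
$J_{k,n}$ in each of the following cases:
{\rm(1)} $M$ has rank $2$; {\rm(2)} $M$ has rank $3$ and $k=3$.
\end{thm}

The proof in \cite{BBGL}, which is the only one we know of for part (2), filters
$M$ by rank 1 modules and passes to a configuration of subspaces. It then
distinguishes cases according to the regions enclosed by successive rims. In
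rank 3 this takes five lemmas, more than twenty poset diagrams and the
classification in finite type. We replace all of this by the following
statement.

\begin{thm}[Theorem \ref{thm:ineq}]\label{B}
Let $M\in\CM(B_{k,n})$ have rank $r$ and no direct summand of rank $1$, and write
$\varphi(M)=(a_1,\dots,a_n)$. Then $\sum_{i\notin S}a_i\ge 2r$ for every
$(k-1)$-subset $S$ of $[n]=\{1,\dots,n\}$.
\end{thm}

To prove it, we view $M$ as a periodic sequence of lattices and squeeze this
sequence between two decreasing ones, each of which loses length $r$ per period.
If the two losses overlap at some step, then a rank 1 module splits off.
Otherwise they add up to $2r$.

For $k=r=3$, Theorem \ref{B} says that $a_i+a_j\le3$ for $i\ne j$. This leaves
only the vectors $(2,1^7)$ and $(1^9)$, up to order and zeros, and both are
roots. The rank 2 case is equally quick. Apart from the definitions, the proof
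of Theorem \ref{A} uses only Kac's criterion for imaginary roots. With a few
more lines, the hypothesis $k=3$ can be dropped. We have not seen this, or
Theorem \ref{B}, in the literature.

\begin{thm}[Theorem \ref{thm:allk}]\label{C}
For all $k$ and $n$, if $M\in\CM(B_{k,n})$ is indecomposable of rank $3$, then
$\varphi(M)$ is a root of $J_{k,n}$.
\end{thm}

Although it is not needed for the results above, we also give a short proof of
the finer rank 3 results \cite[Theorems 2, 4 and 5]{BBGL}. These concern
profiles, which we define, following \cite[Section 6]{JKS}, by means of a
grading. Every rigid indecomposable module has one. Theorems \ref{A}--\ref{C}
do not assume a grading.

\begin{thm}[Theorem \ref{thm:profiles} and Corollary \ref{cor:count}]\label{D}
The profile of a graded indecomposable rank $3$ module in $\CM(B_{3,n})$ is a
cyclic permutation of a canonical profile if the root is real, and follows one
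of twelve patterns if the root is imaginary. There are exactly
$24\binom n8+9\binom n9$ rigid indecomposable rank $3$ modules in
$\CM(B_{3,n})$.
\end{thm}

Several ingredients come from earlier work. The description of modules by
lattices is the tiled order point of view of \cite[Section 3]{JKS}, and such
sequences of lattices are polygons in an affine building as in \cite{FKK}.
Recognising roots by sorting the coordinates and reflecting is the method of
\cite{BBGL,BLS}. The contours and subspace configurations of Section
\ref{sec:profiles} are those of \cite{JKS,BBGL}. The number in Theorem \ref{D}
also appears in the computer enumeration of cluster variables in \cite{CDH}.

Section \ref{sec:setup} fixes the notation for modules and roots. Section
\ref{sec:roots} contains the proofs of Theorems \ref{A}, \ref{B} and \ref{C}.
Section \ref{sec:profiles} is independent of Section \ref{sec:roots} and proves
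Theorem \ref{D}.

\section{Grassmannian cluster categories}\label{sec:setup}

Throughout, $1\le k<n$, $Z=\CC[[t]]$ and $K=\CC((t))$. Dimensions are taken over
$\CC$. A {\bf lattice} in a finite-dimensional $K$-vector space is the $Z$-span
of a basis.

\subsection{Cohen-Macaulay modules as sequences of lattices}

A module $M\in\CM(B_{k,n})$ of {\bf rank} $r$ consists of free $Z$-modules $M_i$
of rank $r$, for $i\in\ZZ_n$, and $Z$-linear maps $x_i\colon M_{i-1}\to M_i$ and
$y_i\colon M_i\to M_{i-1}$ with $xy=yx=t$ and $x^k=y^{n-k}$
\cite[Section 3]{JKS}. Given the first relation, the second is equivalent to
$y^n=t^k$.

The maps $y_i$ are invertible over $K$. We index the $M_i$ periodically by
$i\in\ZZ$ and use the $y_i$ to identify each $M_i$ with a lattice $\Lambda_i$ in
$V=M_0\otimes_ZK$. Then $y_i$ is an inclusion, $x_i$ is multiplication by $t$,
and
\begin{equation}\label{eq:chain}
t\Lambda_{i-1}\subseteq\Lambda_i\subseteq\Lambda_{i-1},\qquad
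\Lambda_{i+n}=t^k\Lambda_i .
\end{equation}
Conversely, every such sequence defines a module. The endomorphisms of $M$ are
the $K$-linear maps $V\to V$ which preserve all the $\Lambda_i$.

The rank 1 modules $L_I$ are indexed by the $k$-subsets $I$ of $[n]$: in $L_I$,
we have $y_i=t$ for $i\in I$ and $y_i=1$ otherwise. Every module is filtered by
rank 1 modules, and $\varphi(M)=(a_1,\dots,a_n)$ is defined by letting $a_i$ be
the number of factors $L_I$ with $i\in I$. Since $y_i$ is injective,
$\dim\coker y_i$ is additive on short exact sequences. Therefore
\[
a_i=\dim\Lambda_{i-1}/\Lambda_i,\qquad 0\le a_i\le r,\qquad a_1+\dots+a_n=kr .
\]

\subsection{The root system $J_{k,n}$}

As in \cite[Section 2]{JKS}, the root lattice consists of the vectors
$a\in\ZZ^n$ whose {\bf degree} $\deg a=\frac1k\sum a_i$ is an integer. The
bilinear form is $(a,b)=\sum a_ib_i+(2-k)\deg a\deg b$, and the simple roots are
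$\alpha_i=e_{i+1}-e_i$, for $i\in[n-1]$, and $\beta=e_1+\dots+e_k$. The diagram
is the path $\alpha_1,\dots,\alpha_{n-1}$ with $\beta$ attached to $\alpha_k$.

The reflections in the $\alpha_i$ permute the coordinates, so being a root does
not depend on their order. If $\deg a=r$, we put
\[
c(a)=\sum_{i>k}a_i=\sum_{i\le k}(r-a_i).
\]
Then $(a,\beta)=2r-c(a)$, so the remaining simple reflection is
$s_\beta a=a-(2r-c(a))\beta$. Exponents in vectors denote repeated entries, and
trailing zeros are omitted.

\begin{lemma}\label{lem:imag}
If $a$ has degree $r>0$, $r\ge a_1\ge\dots\ge a_n\ge0$ and $c(a)\ge2r$, then $a$
is an imaginary root.
\end{lemma}

\begin{proof}
By \cite[Theorem 5.4]{Kac}, a non-zero element of the root lattice is an
imaginary root if it is a non-negative combination of simple roots, has
connected support, and pairs non-positively with all simple roots. Here
$(a,\alpha_i)=a_{i+1}-a_i\le0$ and $(a,\beta)\le0$. Moreover,
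$a=r\beta+\sum m_i\alpha_i$, where $m_i=\sum_{j\le i}(r-a_j)$ for $i\le k$ and
$m_i=\sum_{j>i}a_j$ for $i\ge k$. The $m_i$ are non-negative, increase weakly up
to $m_k$ and then decrease weakly. So the support is connected.
\end{proof}

\section{Roots of indecomposable modules}\label{sec:roots}

\subsection{A necessary condition for indecomposability}

\begin{theorem}\label{thm:ineq}
Let $M\in\CM(B_{k,n})$ have rank $r$ and no direct summand of rank $1$, and let
$\varphi(M)=(a_1,\dots,a_n)$. For every $(k-1)$-subset $S$ of $[n]$,
\[
\sum_{i\in[n]\setminus S}a_i\ \ge\ 2r .
\]
\end{theorem}

\begin{proof}
Extend $S$ periodically to $\ZZ$. Put $\Gamma_i=t^{-\sigma(i)}\Lambda_i$, where
$\sigma(0)=0$ and $\sigma(i)-\sigma(i-1)$ is $1$ for $i\in S$ and $0$ otherwise.
By \eqref{eq:chain}, we have $\Gamma_{i+n}=t\Gamma_i$ and
\[
\Gamma_{i-1}\subseteq\Gamma_i\ \text{ if } i\in S,\qquad\quad
\Gamma_{i-1}\supseteq\Gamma_i\ \text{ with colength $a_i$ if } i\notin S .
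\]
Define
\[
D_i=\bigcap_{j\le i}\Gamma_j,\qquad U_i=\sum_{j\ge i}\Gamma_j .
\]
In each expression only the $n$ terms nearest to $i$ matter, so $D_i$ and $U_i$
are lattices. Both sequences decrease, with $D_{i+n}=tD_i$ and $U_{i+n}=tU_i$.

We claim that $D_{i-1}\subseteq U_i$ for all $i$. Suppose that
$v\in D_{i-1}\setminus U_i$. Then $v$ lies in $U_{i-n}$ but not in
$tU_{i-n}=U_i$, so $v$ belongs to a $Z$-basis of $U_{i-n}$. Let $\pi$ be the
projection of $V$ onto $Kv$ along the other basis vectors. For $i-n\le j\le i-1$
we have
\[
\pi\Gamma_j\subseteq\pi U_{i-n}=Zv\subseteq\Gamma_j .
\]
Every lattice of $M$ is a scalar multiple of one of these $n$ lattices. Hence
$\pi$ is an idempotent endomorphism of $M$ whose image has rank 1. This
contradiction proves the claim.

If $i\in S$, then $\Gamma_{i-1}\subseteq\Gamma_i$ gives $D_{i-1}=D_i$ and
$U_{i-1}=U_i$. If $i\notin S$, then the claim gives a chain
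\[
\Gamma_i\ \subseteq\ \Gamma_i+D_{i-1}\ \subseteq\ \Gamma_{i-1}\cap U_i\
\subseteq\ \Gamma_{i-1}.
\]
Since $D_i=D_{i-1}\cap\Gamma_i$ and $U_{i-1}=\Gamma_{i-1}+U_i$, its first
quotient is $D_{i-1}/D_i$ and its last quotient is $U_{i-1}/U_i$. Thus
$a_i\ge\dim D_{i-1}/D_i+\dim U_{i-1}/U_i$. Summing over one period, we obtain
\[
\sum_{i\in[n]\setminus S}a_i\ \ge\ \dim D_0/tD_0+\dim U_0/tU_0=2r.\qedhere
\]
\end{proof}

\subsection{Rank $2$ modules, and rank $3$ modules in $\CM(B_{3,n})$}

Let $M$ be indecomposable of rank $r\ge2$, and let $a$ be the decreasing
rearrangement of $\varphi(M)$. Taking for $S$ the positions of the $k-1$ largest
entries, Theorem \ref{thm:ineq} reads
\begin{equation}\label{eq:key}
a_k+c(a)\ge2r .
\end{equation}

\begin{theorem}\label{thm:roots}
With this notation, the following hold.
\begin{enumerate}
\item If $r=2$, then $a=(2^{k-m},1^{2m})$ with $3\le m\le k$. This is a real root
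for $m=3$ and an imaginary root for $m\ge4$.
\item If $r=k=3$, then $a$ is the real root $(2,1^7)$ or the imaginary root
$(1^9)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The entries of $a$ lie in $\{0,1,2\}$ and have sum $2k$. So
$a=(2^{k-m},1^{2m})$ for some $0\le m\le k$, and $c(a)=m$. The left side of
\eqref{eq:key} is $2$ if $m=0$ and $1+m$ otherwise, so $m\ge3$. If $m\ge4$, Lemma
\ref{lem:imag} applies. If $m=3$, then $s_\beta a=(1^{k-3},0^3,1^3)$ is a
permutation of $\beta$.

(2) The entries have sum $9$, so \eqref{eq:key} says that $a_1+a_2\le3$. Hence
$a_2=1$ and $a_1\le2$, that is, $a=(1^9)$ or $a=(2,1^7)$. In the first case
$c(a)=6$ and Lemma \ref{lem:imag} applies. In the second case
$s_\beta a=(1,0,0,1^5)$ is a permutation of the real root $(1^6)$ from (1).
\end{proof}

This completes the proof of Theorem \ref{A}.

\subsection{Rank $3$ modules in $\CM(B_{k,n})$}

\begin{theorem}\label{thm:allk}
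If $M\in\CM(B_{k,n})$ is indecomposable of rank $3$, then $\varphi(M)$ is a root.
\end{theorem}

\begin{proof}
Let $a$ be as above and $c=c(a)$. By Lemma \ref{lem:imag}, we may assume that
$c\le5$. Interchanging $x$ and $y$ and reversing the order of the vertices turns
$M$ into a module over $B_{n-k,n}$ and replaces the entries $a_i$ by $3-a_i$.
Applying \eqref{eq:key} to both modules gives
\[
a_k\ge6-c,\qquad a_{k+1}\le c-3 .
\]
If $a_k=3$ then $c=0$, which is impossible. So $a_k\le2$ and $c\in\{4,5\}$.

If $c=4$, then $a=(3^{k-4},2^4,1^4)$, and $s_\beta a=(1^{k-4},0^4,1^4)$ is a
permutation of $\beta$.

If $c=5$, then $b=s_\beta a=a-\beta$ has degree $2$ and entries in $\{0,1,2\}$.
The two sums $\sum_{i\le k}(2-b_i)$ and $\sum_{i>k}b_i$ are equal to $5$, so each
has a term equal to $1$. Since $a_k\ge a_{k+1}$, we have $a_k\ge2$ or
$a_{k+1}\le1$, so one of the sums has no term equal to $2$ and hence five terms
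equal to $1$. Thus $b$ has at least six entries equal to $1$, and it is a
permutation of one of the roots in Theorem \ref{thm:roots} (1).
\end{proof}

\begin{remark}
Theorem \ref{thm:ineq} alone does not settle higher ranks. For $k=3$ and $r=4$,
the vector $a=(2^6)$ satisfies all its inequalities, but $(a,a)=8$, so $a$ is not
a root.
\end{remark}

\section{Rank 3 rigid indecomposable modules in $\CM(B_{3,n})$}
\label{sec:profiles}

\subsection{Self-extensions}

A module $M$ is {\bf rigid} if $\Ext^1(M,M)=0$. Put
$E_i=\End_Z(\Lambda_i)\subset\End_K(V)$. This depends only on $i$ modulo $n$, and
$E=\bigcap E_i$ is the endomorphism ring of $M$. The next lemma is an analogue of
Crawley-Boevey's formula for preprojective algebras \cite[Lemma 1]{CB}. The
number $\kappa$ in it is the invariant $\kappa(M,M)$ of \cite{JKS2}.

\begin{lemma}\label{lem:ext}
Fix a vertex $i_0$ and let $\kappa=\dim E_{i_0}/E$. Then
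\[
\dim\Ext^1(M,M)=\sum_{i=1}^na_i(r-a_i)-2\kappa .
\]
\end{lemma}

\begin{proof}
After choosing a splitting over $Z$ at each vertex, a self-extension is given by
maps $y_i=\left(\begin{smallmatrix}1&\psi_i\\0&1\end{smallmatrix}\right)$ and
$x_i=t\left(\begin{smallmatrix}1&-\psi_i\\0&1\end{smallmatrix}\right)$, where
$\sum_{i=1}^n\psi_i=0$ and $\psi_i$ lies in
\[
H_i=\{\psi\in\End_K(V)\mid\psi\Lambda_i\subseteq\Lambda_{i-1},\
t\psi\Lambda_{i-1}\subseteq\Lambda_i\}.
\]
A change of splittings adds $\theta_i-\theta_{i-1}$ to $\psi_i$, with
$\theta_i\in E_i$. Writing $\Lambda_{i-1}=A\oplus B$ and $\Lambda_i=tA\oplus B$,
we see from the block matrices that $H_i=E_{i-1}+E_i$ and
$\dim H_i/E_i=a_i(r-a_i)$. So the complex
\[
0\to E\to\bigoplus_{i=1}^nE_i\to\bigoplus_{i=1}^nH_i\to\sum_{i=1}^nE_i\to0
\]
is exact except at $\bigoplus H_i$, where its homology is $\Ext^1(M,M)$. Each
$E_i$ is self-dual for the trace form. Hence $\sum E_i$ is the dual of $E$ and
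contains $E_{i_0}$ with colength $\kappa$. For $R=t^NE_{i_0}$ and large $N$, the
complex has the exact subcomplex $0\to R\to R^n\to R^n\to R\to0$. The formula is
the Euler characteristic of the quotient.
\end{proof}

\subsection{Subspace configurations}

From now on $k=r=3$. A {\bf grading} of $M$ is an identification
$V=W\otimes_\CC K$, with $W=\CC^3$, such that $\Lambda_i=\prod_mt^mF_{i,m}$ for
subspaces $F_{i,m}\subseteq W$. Then \eqref{eq:chain} becomes
\begin{equation}\label{eq:graded}
F_{i,m}\subseteq F_{i-1,m}\subseteq F_{i,m+1},\qquad F_{i+n,m+3}=F_{i,m}.
\end{equation}
For $d=1,2,3$, the {\bf contour} $h_d(i)=\min\{m\mid\dim F_{i,m}\ge d\}$ has steps
$h_d(i)-h_d(i-1)\in\{0,1\}$. The $i\in[n]$ with step $1$ form a $3$-subset $I_d$,
and $I_1|I_2|I_3$ is the {\bf profile} of $M$. By \cite[Section 6]{JKS}, a rigid
indecomposable module has a grading, and its profile does not depend on the
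choice of grading.

We use the language of the projective plane $\mathbb P(W)$. Consider the
functions $f=h_2-h_1$ and $g=h_3-h_2$ on $\ZZ_n$. Where $f(i)>0$ we have a point
$p(i)=F_{i,h_1(i)}$, and where $g(i)>0$ we have a line $\ell(i)=F_{i,h_2(i)}$.
These are the only $F_{i,m}$ other than $0$ and $W$. Once the contours are fixed,
the inclusions in \eqref{eq:graded} amount to
\begin{equation}\label{eq:inc}
p(i)=p(i'),\quad\ell(i)=\ell(i'),\quad p(i)\subset\ell(i')\qquad
\text{for }|i-i'|\le1,
\end{equation}
whenever both sides are defined. (For the last condition, note that $f(i)>0$
implies $h_1(i)\le h_2(i-1)$ and $h_1(i)+1\le h_2(i+1)$.) So each maximal arc of
$\ZZ_n$ on which $f>0$ carries one point, and each maximal arc on which $g>0$
carries one line.

Let $M$ be indecomposable. Then so is this configuration, because a compatible
splitting of $W$ splits $M$. In particular $f$ has a zero, as otherwise there
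would be a single point, lying on all the lines. Similarly $g$ has a zero. Hence
the arc of a point begins at an element of $I_2$ and is followed by an element of
$I_1$. The arc of a line begins at an element of $I_3$ and is followed by an
element of $I_2$.

Write $I_2=\{j_1<j_2<j_3\}$ and $j_{s+3}=j_s+n$. Let $p_s$ be the point whose arc
begins at $j_s$, and $\ell_s$ the line whose arc ends at $j_s-1$, if they exist.
By \eqref{eq:inc}, the configuration consists of three flags $p_s\subset\ell_s$,
$s\in\ZZ_3$, in which some of the six members may be missing.

\begin{lemma}\label{lem:flags}
Consider such configurations up to $\mathrm{GL}(W)$.
\begin{enumerate}
\item If two or more members are missing, the configuration is decomposable.
\item If just one given member is missing, there is exactly one indecomposable
configuration. Its endomorphisms are scalars, and $p_s\not\subset\ell_{s'}$ for
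$s\ne s'$.
\item If no member is missing and $p_1\subset\ell_2$, there is exactly one
indecomposable configuration. Its endomorphisms are scalars, and
$p_2\not\subset\ell_3$, $p_3\not\subset\ell_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) and (2) we have a representation of a Dynkin quiver. By Gabriel's theorem
\cite{Gab}, an indecomposable one exists only if the Tits form of the dimension
vector is $1$, and it is then unique. Here the Tits form is $9-d_1-d_2-d_3$, where
$d_s=3,2,0$ if the $s$-th flag has two, one or no members. This proves (1). For
(2), take the flags $\langle e_1\rangle\subset\langle e_1,e_2\rangle$ and
$\langle e_3\rangle\subset\langle e_2,e_3\rangle$, together with the point
$\langle e_1+e_2+e_3\rangle$ or the line $z_1+z_2+z_3=0$. This configuration has
the stated properties.

(3) If $\ell_1=\ell_2$, then $W=\ell_1\oplus p$ is a compatible splitting. Here
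$p=p_3$ if $p_3\not\subset\ell_1$, and otherwise $p$ is a point outside $\ell_1$,
chosen on $\ell_3$ if $\ell_3\ne\ell_1$. If $\ell_1\ne\ell_2$, then
$p_1=\ell_1\cap\ell_2$. Omitting $p_1$ then does not change the endomorphisms, and
we are reduced to (2).
\end{proof}

\subsection{Profiles of indecomposable modules}

Suppose that integers $u_s,j_s,w_s$ represent the elements of $I_1,I_2,I_3$
modulo $n$, where raising $s$ by $3$ adds $n$. Consider the nine inequalities
\[
w_1\le j_1\le u_1\le w_2\le j_2\le u_2\le w_3\le j_3\le u_3\le w_4 .
\]
We say that the profile has
\begin{itemize}
\item {\bf type A} if they all hold and exactly one is an equality;
\item {\bf type B} if they all hold strictly after $u_s$ and $w_{s+1}$ are
interchanged for one $s\in\ZZ_3$;
\item {\bf type C} if they all hold strictly.
\end{itemize}

A profile is {\bf canonical} in the sense of \cite{BBGL} if its entries increase
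weakly when read column by column, from bottom to top. So the profiles of type A
are the cyclic permutations of the rows of the canonical profiles with class
$(2,1^7)$, up to order. Types B and C have class $(1^9)$, up to order. After
relabelling their entries as $1,\dots,9$, they are the nine shifts modulo $9$ of
$157|369|248$ and the three shifts of $369|258|147$, respectively. These are the
twelve patterns of \cite[Theorem 4]{BBGL}.

\begin{theorem}\label{thm:profiles}
The profile of a graded indecomposable rank $3$ module in $\CM(B_{3,n})$ has type
A, B or C. Each profile of type A or B belongs to exactly one such module, up to
isomorphism, and this module is rigid. The modules of type C are not rigid.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:flags} (1), at most one member of the configuration is missing.
If all three points are present, their arcs are $[j_s,u_s-1]$ with
$j_s<u_s<j_{s+1}$, and the $u_s$ represent $I_1$. If all three lines are present,
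their arcs are $[w_s,j_s-1]$ with $j_{s-1}<w_s<j_s$, and the $w_s$ represent
$I_3$.

Suppose that nothing is missing. If $w_{s+1}\le u_s$, then
$p_s\subset\ell_{s+1}$ by \eqref{eq:inc}. By Lemma \ref{lem:flags} (3), this
happens for at most one $s\in\ZZ_3$. We get type C if it does not happen, type A
if $w_{s+1}=u_s$, and type B if $w_{s+1}<u_s$.

Suppose that one member is missing. By Lemma \ref{lem:flags} (2) and
\eqref{eq:inc}, the arcs of $p_s$ and $\ell_{s'}$ neither meet nor are adjacent
for $s\ne s'$. If $\ell_1$, say, is missing, this forces $g(j_1-1)=g(j_1)=0$. So
$j_1\in I_3$, and we put $w_1=j_1$. It also forces the arcs of $\ell_2$ and
$\ell_3$ to begin at $w_2>u_1$ and $w_3>u_2$. This is type A. If $p_1$ is missing,
we find in the same way that $u_1=j_1$, $u_2<w_3$ and $u_3<w_4$, which is again
type A.

Conversely, fix a profile of one of the three types. As $f$ and $g$ must have
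zeros, they are the indicator functions of $\bigcup[j_s,u_s-1]$ and
$\bigcup[w_s,j_s-1]$. This determines the contours up to a common constant. In
types A and B, the conditions \eqref{eq:inc} describe exactly the configurations
of Lemma \ref{lem:flags} (2) or (3), up to rotating the indices. So there is only
one candidate $M$, given by the unique indecomposable configuration. In type C,
let $M$ be any graded indecomposable module with the given profile.

Choose $s$ with $u_s<w_{s+1}$ and put $i_0=u_s$. Then $f(i_0)=g(i_0)=0$, so
$E_{i_0}=\End(W)[[t]]$ and
\[
E=\prod_{d\ge0}t^dE^{(d)},\qquad
E^{(d)}=\{\theta\in\End(W)\mid\theta F_{i,m}\subseteq F_{i,m+d}
\text{ for all }i,m\}.
\]
Here $E^{(0)}$ is the endomorphism algebra of the configuration. In types A and B
it is $\CC$, so $E$ is local and $M$ is indeed indecomposable. For $d\ge1$ we have
$E^{(d)}=\End(W)$, with one exception. In type B, the arcs of one pair
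$p_{s'},\ell_{s'+1}$ overlap, and
$E^{(1)}=\{\theta\mid\theta p_{s'}\subseteq\ell_{s'+1}\}$ has codimension $1$.

Thus $\kappa=8$ in type A, $\kappa=9$ in type B, and $\kappa\le8$ in type C, while
$\sum a_i(3-a_i)$ is $16$, $18$ and $18$, respectively. By Lemma \ref{lem:ext},
$M$ is rigid in types A and B, and $\dim\Ext^1(M,M)\ge2$ in type C.
\end{proof}

\begin{corollary}\label{cor:count}
Up to isomorphism, $\CM(B_{3,n})$ has $24\binom n8$ rigid indecomposable rank $3$
modules with a real root and $9\binom n9$ with an imaginary root. For $n=9$, the
total is $216+9=225$.
\end{corollary}

\begin{proof}
We count the profiles of types A and B. For type A, we choose eight labels, the
one to be repeated, and one of three cyclic permutations of the rows. For type B,
we choose nine labels and one of nine patterns.
\end{proof}

\end{document}
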